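\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\nh}{\nabla_h}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[Couette flow in the Boussinesq system]{A short proof of the stability
of 3-D Couette flow for the Boussinesq system in a finite channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li, Lin and Wang that the Couette flow
with constant temperature in $\mathbb T\times[-1,1]\times\mathbb T$, with
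non-slip walls, is stable under $H^2$ perturbations of size $c_0\nu$ in the
velocity and $c_0\nu^2$ in the temperature. The rescaled temperature is treated
as a fourth component of the velocity. The time dependence of the streak is
handled by freezing it at the final time and averaging over that time. Besides
classical parabolic theory, we use only two linear estimates of Chen, Wei and
Zhang for the Navier--Stokes equations. One term in the original statement, the
wall-normal derivative of the temperature, needs an extra factor $\nu^{1/3}$.
We prove that this factor is sharp, and we prove all the other estimates as
originally stated.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the Boussinesq system in $\Omega=\mathbb T\times[-1,1]\times\mathbb T$,
where $\mathbb T=\mathbb R/2\pi\mathbb Z$, with viscosity and thermal
diffusivity both equal to $\nu\ll1$:
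\[
\p_tv-\nu\Delta v+v\cdot\nabla v+\nabla p=\rho e_2,\qquad
\p_t\rho-\nu\Delta\rho+v\cdot\nabla\rho=0,\qquad \dv v=0 .
\]
It has the steady state $v_s=(y,0,0)$, $\rho_s=1$, $p_s=y$. For non-slip and
isothermal walls, the perturbation $(u,\theta)=(v-v_s,\rho-\rho_s)$ solves
\begin{equation}\label{eq}
\begin{cases}
\p_tu-\nu\Delta u+y\p_xu+u^2e_1+u\cdot\nabla u+\nabla P=\theta e_2,\qquad \dv u=0,\\
\p_t\theta-\nu\Delta\theta+y\p_x\theta+u\cdot\nabla\theta=0,\\
(u,\theta)|_{y=\pm1}=0,\qquad (u,\theta)|_{t=0}=(u_{in},\theta_{in}).
\end{cases}
\end{equation}

The transition threshold problem \cite{Tre,BGM} asks for exponents $\beta$ such
that perturbations of size $c_0\nu^\beta$ do not destroy the laminar flow. For
the 3-D Navier--Stokes equations without walls, Bedrossian, Germain and Masmoudi
\cite{BGM} obtained $\beta=3/2$ in Sobolev spaces, and Wei and Zhang \cite{WZ}
obtained $\beta=1$. With non-slip walls, Chen, Li, Wei and Zhang \cite{CLWZ}
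obtained $\beta=1/2$ in two dimensions, and Chen, Wei and Zhang \cite{CWZ}
obtained $\beta=1$ in three.

For the 3-D Boussinesq system near a constant temperature, Cui, Wang and Wang
\cite{CWW} proved stability in $\mathbb T\times\mathbb R\times\mathbb T$ with
exponent $1$ for the velocity and $2$ for the temperature. Li, Lin and Wang
\cite{LLW} reached the same exponents for \eqref{eq} by extending the scheme of
\cite{CWZ}. Our purpose is to give a simpler proof of their theorem.

We write $\|\cdot\|$ for the $L^2(\Omega)$ norm and set
\[
\bar f=\frac1{2\pi}\int_{\mathbb T}f\,dx,\qquad f_{\neq}=f-\bar f,\qquad
\nh=(\p_x,\p_z),\qquad E_0=\|u_{in}\|_{H^2}+\nu^{-1}\|\theta_{in}\|_{H^2}.
\]
Let $\theta_L$ be the solution of $(\p_t+y\p_x-\nu\Delta)\theta_L=0$ with zero
boundary values and initial value $(\theta_{in})_{\neq}$.

\begin{theorem}\label{main}
There are $\nu_0,c_0,\epsilon,C>0$ with the following property. Let
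$0<\nu\le\nu_0$, and let $(u_{in},\theta_{in})\in H^2\cap H^1_0$ satisfy
$\dv u_{in}=0$, $\|u_{in}\|_{H^2}\le c_0\nu$ and
$\|\theta_{in}\|_{H^2}\le c_0\nu^2$. Then the solution of \eqref{eq} is global,
and the following estimates hold for all $t>0$.

{\rm(i)} Zero modes:
\begin{align}
&\|\bar u^1\|_{H^2}+\|\bar u^1\|_{L^\infty}
 \le C\nu^{-1}\min\{\nu t+\nu^{2/3},\e^{-\nu t}\}E_0,\label{d1}\\
&\|\bar u^2\|_{H^2}+\|\bar u^3\|_{H^1}+\|(\bar u^2,\bar u^3)\|_{L^\infty}
 \le C\e^{-\nu t}E_0,\label{d2}\\
&\|\bar\theta\|_{H^1}+\|\p_z\nabla\bar\theta\|\le C\nu\e^{-\nu t}E_0.\label{d3}
\end{align}

{\rm(ii)} Non-zero modes:
\begin{align}
&\|\nh\p_xu_{\neq}\|+\|\nh\nabla u^2_{\neq}\|+\|(\p_x^2+\p_z^2)u^3_{\neq}\|
 +\nu^{1/4}\|u^2_{\neq}\|_{H^2}+\nu^{1/3}\|(u^1_{\neq},u^3_{\neq})\|_{H^1}\notag\\
&\qquad+\|u^2_{\neq}\|_{L^\infty}+\nu^{1/6}\|(u^1_{\neq},u^3_{\neq})\|_{L^\infty}
 \le C\e^{-2\epsilon\nu^{1/3}t}E_0,\label{d4}\\
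&\|\nh^2\theta_{\neq}\|+\nu^{1/3}\|\nh\p_y\theta_{\neq}\|
 +\|\nh\nabla(\theta_{\neq}-\theta_L)\|+\|\theta_{\neq}\|_{L^\infty}
 \le C\nu\e^{-2\epsilon\nu^{1/3}t}E_0.\label{d5}
\end{align}
\end{theorem}

In \cite[Theorem 1.1]{LLW}, the term $\|\nh\p_y\theta_{\neq}\|$ appears without
the factor $\nu^{1/3}$. In that form the estimate is false, as the next
proposition shows.

\begin{proposition}\label{sharp}
Let $u_{in}=0$ and $\theta_{in}=\alpha(1-y^2)\cos x$, where $\alpha>0$ and
$\|\theta_{in}\|_{H^2}\le c_0\nu^2$. If $\nu$ is small, then
$\sup_{t>0}\|\p_x\p_y\theta_{\neq}(t)\|\ge c\nu^{-1/3}\|\theta_{in}\|_{H^2}$
with an absolute constant $c>0$.
\end{proposition}

\begin{remark}
Apart from this correction, Theorem \ref{main} contains every assertion of
\cite[Theorem 1.1]{LLW}. The factor is lost in \cite[Section 8.2]{LLW}, where
Proposition 4.1 of that paper is applied without its term
$\nu^{-2/3}|k|^{2/3}\|\omega_{in}\|^2$. By \eqref{d5}, the original bound does
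hold for $\theta_{\neq}-\theta_L$. The $L^\infty$ bound for $\theta_{\neq}$ is
deduced in \cite{LLW} from the uncorrected estimate. We prove it, with no loss,
by a different argument.
\end{remark}

\begin{remark}
We quote two results from \cite{CWZ}, stated below as Propositions \ref{cwz1}
and \ref{cwz2}. Both concern the Navier--Stokes equations linearized at a
time-independent flow, with no temperature. The proof in \cite{LLW} quotes the
same two results and some twenty other statements from \cite{CWZ}, and it refers
to \cite{CWZ} for the proofs of three of its energy estimates. Here the scalar
estimates, the passage to a time-dependent streak and the entire nonlinear
argument are proved in full. We use no result proved in \cite{LLW} and no
nonlinear result of \cite{CWZ}.
\end{remark}

\section{Sketch and key ideas of the proof}

\subsection{Reformulation and key ideas}
Put $U=(u^1,u^2,u^3,\nu^{-1}\theta)$. For vectors with four components, the
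expressions $\dv U$, $U\cdot\nabla$ and $\nabla p$ refer to the first three.
Write
\[
U=\bar u^1e_1+b+w,\qquad b=(0,\bar U^2,\bar U^3,\bar U^4),\qquad w=U_{\neq},
\]
and let $N=w\cdot\nabla w$ and $B(f,g)=f\cdot\nabla g+g\cdot\nabla f$. The zero
modes solve
\begin{align}
&(\p_t-\nu\Delta)b+\nabla\bar P
 =\nu b^4e_2-b\cdot\nabla b-(0,\bar N^2,\bar N^3,\bar N^4),\qquad\dv b=0,\label{eqb}\\
&(\p_t-\nu\Delta+b\cdot\nabla)\bar u^1=-b^2-\bar N^1.\label{equ1}
\end{align}
For any profile $V(y,z)$, the non-zero mode solves the linear system
\begin{equation}\label{lin}
\p_tw-\nu\Delta w+B(Ve_1,w)-\nu w^4e_2+\nabla p=F,\qquad
\dv w=0,\quad \bar w=0,\quad w|_{y=\pm1}=0,
\end{equation}
with the force
\begin{equation}\label{force}
F=-B\big((y+\bar u^1-V)e_1,w\big)-B(b,w)-N_{\neq}.
\end{equation}

Three observations shorten the proof. First, $U^4$ obeys the equation of $U^3$
without the pressure, and it can be measured in the same norms. Each nonlinear
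estimate is therefore proved once, and the temperature needs no energy
functional of its own.

Second, by the lift-up effect $\bar u^1$ is eventually too large to be a
perturbation of $V=y$. In \cite{CWZ,LLW} the solution is therefore written as a
sum of recursively defined pieces, one for each time interval of length
$\nu^{-1/3}$. We instead use the streak at time $s$ as the profile on the whole
interval $[0,s]$, and integrate the resulting inequality in $s$
(Proposition \ref{freeze}). This treats velocity and temperature together. It is
an $L^2$ form of the classical freezing method for slowly varying ordinary
differential equations, see \cite{Cop}.

Third, the main estimate for $b$ is just Stokes regularity applied to $b$ and
$\p_zb$. The bounds for $\bar u^1$ follow from it and need no bootstrap
assumption.

Several ingredients are due to \cite{WZ,CWZ}: the unknown $W$ and the derivative
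$\Gamma$ in Section \ref{s3}, the splitting of $\bar u^1$ and the weight $\zeta$
in Section \ref{s6}, and the interpolation between two decay rates in Section
\ref{s7}. The product estimates in Section \ref{s5} are condensed versions of
estimates in \cite[Sections 11 and 14]{CWZ}.

\subsection{Energy functionals}
Let $\tau=\nu^{1/3}t$ and $\jb r=1+|r|$. On a time interval $[0,T]$ define
\[
\|f\|_{p,a}=\|\e^{a\tau}f\|_{L^p(0,T;L^2)},\qquad
\|f\|_{X_a}=\|f\|_{\infty,a}+\nu^{1/6}\|f\|_{2,a}+\nu^{1/2}\|\nabla f\|_{2,a}.
\]
We use $\|\cdot\|_{p,a}$ also for functions of $t$ alone. Let
\[
\cD w=(\p_xw^1,\nh w^2,\nh w^3,\nh w^4)
\]
be the list of all first horizontal derivatives except $\p_zw^1$. If $\dv w=0$,
then each entry of $\nabla w^2$ is a linear combination of entries of $\cD w$.
Put
\[
\|w\|_{Y_a}=\|\nh\cD w\|_{X_a}+\nu^{1/3}\|\nabla\nh w\|_{X_a}
 +\nu^{1/4}\|\Delta w^2\|_{\infty,a}.
\]
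For the zero modes we use
\[
\|f\|_{\cH^m}=\|(f,\p_zf)\|_{H^m},\qquad
\|f\|_{L^p_\nu X}=\nu^{1/p}\|\e^{\nu t}f\|_{L^p(0,T;X)}.
\]
The energy is $E=E_1+E_2$, where
\[
E_1=\|b\|_{L^\infty_\nu\cH^1}+\|b\|_{L^2_\nu\cH^2},\qquad E_2=\|w\|_{Y_{2\epsilon}}.
\]
We shall show that, for a small constant $c_1\le1$,
\begin{equation}\label{boot}
E_0+E\le c_1\nu\quad\Longrightarrow\quad E\lesssim K:=E_0+\nu^{-1}E^2 .
\end{equation}

Implicit constants do not depend on $\nu$, $T$, $c_1$, the profile or the
frequencies. We use the following facts without comment. If $\bar f=0$, then
$\|f\|\le\|\p_xf\|$. If $f$ vanishes on the walls, then
$\|\nabla^2f\|=\|\Delta f\|$. Multiplication by an $H^2$ function is bounded on
$H^m$ for $m=0,1,2$. We write $L_V=\p_t+V\p_x-\nu\Delta$. The frequencies in
$(x,z)$ are $(k,l)$, always with $k\ne0$, and
\[
\eta=(k^2+l^2)^{1/2},\qquad \mu=(\nu k^2)^{1/3}.
\]

\section{Resolvent estimates for the linearized systems}\label{s3}

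A real profile $V(y,z)$ is called \emph{admissible} if
$\|V-y\|_{H^4}<\varepsilon_0$ and $V=y$ on the walls. Here $\varepsilon_0$ is a
small absolute constant, so that in particular $\p_yV\ge1/2$ and $|\nabla V|\le2$.

\subsection{The scalar operator}
The next lemma is proved by the usual multiplier argument, compare \cite{CLWZ}.

\begin{lemma}\label{res}
Let $V$ be admissible, $\lambda\in\mathbb R$, $\phi\in H^2\cap H^1_0$ and
$\psi=\ii k(V-\lambda)\phi-\nu\Delta\phi$. Then $\mu\|\phi\|\lesssim\|\psi\|$.
\end{lemma}

\begin{proof}
Testing with $\phi$ gives $\nu\|\nabla\phi\|^2\le\|\psi\|\|\phi\|$. Let
$\delta=\mu/|k|$, so that $\nu/\delta=\mu\delta=(\mu\nu)^{1/2}$. Let $\chi$ be
$(V-\lambda)/\delta$ truncated at $\pm1$. Testing with $\chi\phi$ and taking
imaginary parts gives
\[
\mu\int_{|V-\lambda|\ge\delta}|\phi|^2
 \lesssim\|\psi\|\|\phi\|+(\mu\nu)^{1/2}\|\nabla\phi\|\|\phi\|.
\]
The remaining region has width at most $4\delta$ in $y$, so the integral of
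$|\phi|^2$ over it is at most $8\delta\|\phi\|\|\p_y\phi\|$. By Young's
inequality,
$\mu\|\phi\|^2\lesssim\|\psi\|\|\phi\|+\nu\|\nabla\phi\|^2\lesssim\|\psi\|\|\phi\|$.
\end{proof}

\subsection{The Navier--Stokes operator with non-slip boundary condition}
For admissible $V$ and a vector field $w$, put
\[
\kappa=\p_zV/\p_yV,\qquad\Gamma=\p_z-\kappa\p_y,\qquad W=w^2+\kappa w^3 .
\]
Then $\|\kappa\|_{W^{1,\infty}}\lesssim\|\kappa\|_{H^3}\lesssim1$. Define
\[
Z^0_V(w)=\nu^{1/6}\|\p_x(\p_xw^3,\Gamma w^3,\nabla W)\|
 +\nu^{1/2}\|\p_x(\nabla\p_xw^3,\nabla\Gamma w^3,\Delta W)\|
 +\nu^{5/6}\|\p_x\Delta w^3\| .
\]
For fields with three components let $A_Vv=\mathbb P(\nu\Delta v-B(Ve_1,v))$,
where $\mathbb P$ is the Leray projection.

\begin{proposition}[{\cite[Proposition 14.1]{CWZ}}]\label{cwz1}
The following holds for small absolute constants
$\varepsilon_0,\epsilon_1,\nu_0>0$. Let $V$ be admissible, $\nu\le\nu_0$ and
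$0\le{\rm Re}\,\lambda\le\epsilon_1\nu^{1/3}$. Let $v\in H^3\cap H^1_0$ satisfy
$\dv v=0$ and $\bar v=0$, and put $g=(A_V+\lambda)v$. Then
\[
Z^0_V(v)\lesssim\nu^{-1/2}\big(\|\nabla(g^2+\kappa g^3)\|+\|\p_xg^3\|\big).
\]
\end{proposition}

For solutions and forces with four components we use
\begin{align*}
Z_V(w)&=Z_V^0(w)+\nu^{1/6}\|\p_x^2w^4\|+\nu^{1/2}\|\nabla\p_x^2w^4\|,\\
|F|_V&=\|\nabla(F^2+\kappa F^3)\|+\|\p_x(F^3,F^4)\|+\|\dv F\| .
\end{align*}

\begin{lemma}\label{Z}
Let $V,V'$ be admissible, and let $w\in H^3\cap H^1_0$ satisfy $\dv w=0$ and
$\bar w=0$. Put $\cD_Vw=(\p_xw,\Gamma w^2,\Gamma w^3,\nabla W)$. Then
\begin{align}
&\nu^{1/6}\|\p_x\cD_Vw\|+\nu^{1/2}\|\p_x\cD_Vw\|_{H^1}\lesssim Z_V(w),\label{Z1}\\
&Z_{V'}(w)\lesssim\big(1+\nu^{-1/3}\|V-V'\|_{H^3}\big)Z_V(w).\label{Z2}
\end{align}
\end{lemma}

\begin{proof}
The entries of $\cD_Vw$ that do not appear in $Z_V$ are
\begin{gather*}
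\p_xw^1=-\p_yW-\Gamma w^3+(\p_y\kappa)w^3,\qquad\p_xw^2=\p_xW-\kappa\p_xw^3,\\
\Gamma w^2=\Gamma W-\kappa\Gamma w^3-(\Gamma\kappa)w^3 .
\end{gather*}
All coefficients are bounded in $H^2$, which gives \eqref{Z1}.

Let $\gamma=\kappa'-\kappa$ and $g=\p_xw^3$. Then
$\|\gamma\|_{H^2}\lesssim\|V-V'\|_{H^3}$. Replacing $V$ by $V'$ changes
$\p_x\Gamma w^3$ by $-\gamma\p_yg$ and $\p_x\nabla W$ by $\nabla(\gamma g)$. For
$m=0,1$, the $H^m$ norms of these changes are at most
\[
C\|\gamma\|_{H^2}\|g\|_{H^{m+1}}\lesssim\|\gamma\|_{H^2}\,\nu^{-1/2-m/3}Z_V(w).
\]
They enter $Z_{V'}$ with the factor $\nu^{1/6+m/3}$, and \eqref{Z2} follows.
\end{proof}

\section{Space-time estimates of the linearized systems}

In this section $\nu\le\nu_0$ and $0\le a\le\epsilon_1$, where the absolute
constants $\nu_0$ and $\epsilon_1$ are decreased if necessary.

\subsection{The scalar equation}
For $V=y$, compare the next lemma with \cite[Proposition 10.1]{CWZ}.

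\begin{lemma}\label{scalar}
Let $V$ be admissible, $L_Vf=g+\dv h$ and $f|_{y=\pm1}=0$, where all functions
have the single frequency $k$ in $x$. Then
\[
[f]_a:=\|f\|_{\infty,a}+\mu^{1/2}\|f\|_{2,a}+\nu^{1/2}\|\nabla f\|_{2,a}
 \lesssim\|f(0)\|+\mu^{-1/2}\|g\|_{2,a}+\nu^{-1/2}\|h\|_{2,a}.
\]
If $V=y$ and all functions have the single frequency $(k,l)$, then a further
force $q$ with $q|_{y=\pm1}=0$ adds $|k\eta|^{-1/2}\|\nabla q\|_{2,a}$ to the
right side.
\end{lemma}

\begin{proof}
It suffices to take $a=0$. Indeed, the equation for $\e^{a\tau}f$ has the extra
force $a\nu^{1/3}\e^{a\tau}f$, which contributes at most $Ca[f]_a$ and is
absorbed.

Suppose first that $f(0)=0$ and $h=q=0$, and extend $g$ by zero outside $[0,T]$.
The Fourier transform in $t$ and Lemma \ref{res} give
$\mu\|f\|_{2,0}\lesssim\|g\|_{2,0}$. The energy identity then bounds the rest of
$[f]_0$. For general $f(0)$ and $h$, solve the Dirichlet problem
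$(L_V+\mu)f_1=g+\dv h$ with $f_1(0)=f(0)$. The energy identity gives the
required bound for $[f_1]_0$, and the first case applies to
$L_V(f-f_1)=\mu f_1$.

To include $q$, put $m=\mu+\nu\eta^2$, $Q=|k\eta|^{-1/2}\|\nabla q\|_{2,0}$ and
\[
f_2(t)=\int_0^t\e^{-(\ii ky+m)(t-s)}q(s)\,ds .
\]
This function vanishes on the walls, and $L_yf_2=q-\mu f_2-\p_y(\nu\p_yf_2)$.
The part already proved applies to $f-f_2$, so it suffices to show that
$[f_2]_0\lesssim Q$.

For any $r(s)$ of frequency $(k,l)$ that vanishes on the walls,
\[
\Big\|\int_0^t\e^{-\ii ky(t-s)}r(s)\,ds\Big\|^2
 \le\frac{\pi}{|k\eta|}\int_0^t\|\nabla r(s)\|^2ds .
\]
To see this, extend $r$ by zero to $y\in\mathbb R$, take the Fourier transform
in $y$, and apply the Cauchy--Schwarz inequality with
$\int_{\mathbb R}(\eta^2+(\xi+ks)^2)^{-1}ds=\pi/|k\eta|$.

The choice $r=\e^{-m(t-s)}q$ gives
$\|f_2\|_{\infty,0}+m^{1/2}\|f_2\|_{2,0}\lesssim Q$. In $\p_yf_2$ we use
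$r=k(t-s)\e^{-m(t-s)}q$ when the derivative falls on the exponential, and
Young's convolution inequality when it falls on $q$. This gives
\[
\|\p_yf_2\|_{2,0}\lesssim\big(|k|m^{-3/2}+|k\eta|^{1/2}m^{-1}\big)Q\lesssim\nu^{-1/2}Q,
\]
because $m^3\ge\nu k^2$ and $m^2\ge\mu^{3/2}(\nu\eta^2)^{1/2}=\nu|k\eta|$.
\end{proof}

We also need an $H^1$ inequality. If $L_yf=g+q$ and both $f$ and $q$ vanish on
the walls, then testing with $-\Delta f$ gives
\begin{equation}\label{H1}
\frac d{dt}\|\nabla f\|^2+\nu\|\Delta f\|^2
 \le2\big(\|\p_xf\|+\|\nabla q\|\big)\|\nabla f\|+\nu^{-1}\|g\|^2 .
\end{equation}

\subsection{The system around the Couette flow}

\begin{proposition}[{\cite[Proposition 10.2]{CWZ}}]\label{cwz2}
Let $\varphi$ and $h$ have the single frequency $(k,l)$. Suppose that
$L_y\Delta\varphi=\dv h$, and that $\varphi=\p_y\varphi=0$ on the walls for
$t\ge0$. Then
\begin{align*}
&|k\eta|^{1/2}\|\nabla\varphi\|_{2,a}+\nu^{1/2}\eta\|\Delta\varphi\|_{2,a}
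 +\nu^{3/4}\|\p_y\Delta\varphi\|_{2,a}+\eta\|\nabla\varphi\|_{\infty,a}
 +\nu^{1/4}\|\Delta\varphi\|_{\infty,a}\\
&\qquad\lesssim\|\Delta\varphi(0)\|+\eta^{-1}\|\p_y\Delta\varphi(0)\|+\nu^{-1/2}\|h\|_{2,a}.
\end{align*}
\end{proposition}

\begin{proposition}\label{couette}
Every solution of \eqref{lin} with $V=y$ satisfies
\[
\|w\|_{Y_a}\lesssim\mathcal R:=\|w(0)\|_{H^2}+\nu^{-1/2}\|\cD F\|_{2,a}
 +\nu^{-1/6}\|\nh F\|_{2,a}.
\]
\end{proposition}

\begin{proof}
With $\omega=\p_zw^1-\p_xw^3$, the system is triangular:
\begin{align*}
L_yw^4&=F^4,\\
L_y\Delta w^2&=(\p_x^2+\p_z^2)(F^2+\nu w^4)-\p_y(\p_xF^1+\p_zF^3),\\
L_y\omega&=-\p_zw^2+\p_zF^1-\p_xF^3 .
\end{align*}
The functions $w^4,w^2,\p_yw^2,\omega$ vanish on the walls. We estimate each
frequency and sum the squares.

Lemma \ref{scalar} gives $\|\nh^2w^4\|_{X_a}\lesssim\mathcal R$, and in
particular $\nu^{-1/2}\|\nu\nh w^4\|_{2,a}\lesssim\mathcal R$. Also
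$\eta^{-1}\|\p_y\Delta w^2(0)\|\le\|\Delta w(0)\|$, since $\dv w=0$. We can
therefore apply Proposition \ref{cwz2} to $w^2$. Using
$\nu^{1/6}\eta\le\eta^{1/2}+\nu^{1/2}\eta^2$, we obtain
\[
\|\nh\nabla w^2\|_{X_a}+\nu^{1/3}\|\nabla^2w^2\|_{X_a}+\nu^{1/4}\|\Delta w^2\|_{\infty,a}
 +\big\||\p_x|^{1/2}|\nh|^{1/2}\nabla w^2\big\|_{2,a}\lesssim\mathcal R .
\]
Next apply Lemma \ref{scalar} to $\p_x\omega$, with $q=-\p_x\p_zw^2$ and
$h=(-\p_xF^3,0,\p_xF^1)$. Since $|k\eta|^{-1/2}|kl|\le|k\eta|^{1/2}$, we get
$\|\p_x\omega\|_{X_a}\lesssim\mathcal R$.

Now use \eqref{H1} for $f=\omega$, $q=-\p_zw^2$, and for $f=\nh w^4$, $q=0$. In
both cases we already know that
\[
\nu^{1/6}\|(\p_xf,\nabla q)\|_{2,a}+\nu^{1/2}\|\nabla f\|_{2,a}
 +\nu^{-1/6}\|g\|_{2,a}\lesssim\mathcal R .
\]
Multiplying \eqref{H1} by $\nu^{2/3}\e^{2a\tau}$ and integrating gives
$\nu^{1/3}\|\nabla f\|_{X_a}\lesssim\mathcal R$.

Finally, the identity $\|\nh(w^1,w^3)\|^2=\|\omega\|^2+\|\p_yw^2\|^2$ holds for
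$w$ and for its derivatives. Together with
$\p_z^2w^3=-\p_z\p_xw^1-\p_z\p_yw^2$, it bounds the remaining entries of
$\|w\|_{Y_a}$.
\end{proof}

\subsection{The system around a frozen streak}

\begin{proposition}\label{frozen}
Let $V$ be admissible, and let $w$ solve \eqref{lin} with $w(0)=0$ and
$F\in L^2(0,T;H^1_0)$, $\bar F=0$. Then
$\|Z_V(w)\|_{2,a}\lesssim\nu^{-1/2}\big\||F|_V\big\|_{2,a}$.
\end{proposition}

\begin{proof}
Lemma \ref{scalar}, applied to $L_V\p_x^2w^4=\p_x(\p_xF^4)$, bounds
$\|\p_x^2w^4\|_{X_a}$ by the right side. Since
$\nu^{-1/2}|\nu w^4e_2|_V\lesssim\nu^{1/2}\|\nabla w^4\|$, we may include the
buoyancy term in $F$. It remains to estimate the solution $v=(w^1,w^2,w^3)$ of
$\p_tv=A_Vv+\mathbb PF$.

Consider $A_V$ on divergence-free fields with zero mean in $x$. It is a
first-order perturbation of the Stokes operator. Hence it has compact resolvent,
generates an analytic semigroup, and has its eigenfunctions in $H^3$. By
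Proposition \ref{cwz1}, no eigenvalue has real part in
$[-\epsilon_1\nu^{1/3},0]$. Along the admissible path $y+s(V-y)$, $0\le s\le1$,
the eigenvalues in the right half-plane stay in a bounded set and cannot reach
the imaginary axis, so their total multiplicity is constant. It is zero at
$s=0$ by Proposition \ref{couette}. Thus $\e^{a\tau}\e^{tA_V}$ decays
exponentially.

Extend $F$ by zero outside $[0,T]$. We may now take the Fourier transform of
$\e^{a\tau}v$ in $t$, and apply Proposition \ref{cwz1} on the line
${\rm Re}\,\lambda=a\nu^{1/3}$. By Plancherel's theorem, it suffices to check
that $g=\mathbb PF$ satisfies
$\|\nabla(g^2+\kappa g^3)\|+\|\p_xg^3\|\lesssim|F|_V$. This holds because
$g=(F^1,F^2,F^3)-\nabla\phi$ with $\Delta\phi=\dv F$ and
$\p_y\phi|_{y=\pm1}=0$, so that $\|\nabla\phi\|_{H^1}\lesssim\|\dv F\|$.
\end{proof}

From now on $\epsilon=\epsilon_1/4$, and we decrease $\nu_0$ so that
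$\nu_0^{2/3}\le\epsilon$.

\section{Nonlinear interactions}\label{s5}

For $I\subset\{x,y,z\}$, let $\|f\|_I$ be the sum of the $L^2$ norms of the
derivatives of $f$ that have order at most one in each variable of $I$ and order
zero in the others. For example,
$\|f\|_{xz}=\|f\|+\|\p_xf\|+\|\p_zf\|+\|\p_x\p_zf\|$. The one-dimensional
embedding $H^1\subset L^\infty$ gives
\begin{equation}\label{prod}
\|fg\|\lesssim\|f\|_I\|g\|_{I'}\qquad\text{if }I\cup I'=\{x,y,z\}.
\end{equation}
The variable $x$ may be omitted when one factor does not depend on it. In
particular, for $c=c(y,z)$,
\begin{equation}\label{mult}
\|c\|_{L^\infty}\lesssim\|c\|_{\cH^1},\qquad
\|c\nabla h\|+\|h\nabla c\|+\|ch\|_{H^1}\lesssim\|c\|_{\cH^1}\|h\|_{H^1}.
\end{equation}
Since $\p_yb^2=-\p_zb^3$, we also have
\begin{equation}\label{b2}
\|b^2\|_{H^2}\lesssim\|b\|_{\cH^1},\qquad\|\p_tb^2\|_{H^1}\lesssim\|\p_tb\|_{\cH^0}.
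\end{equation}

\subsection{Interaction between non-zero modes}

\begin{lemma}\label{nn}
Let $n(t)=\|N\|+\|\cD N\|+\|\nabla N^2\|+\nu^{1/3}\|\nabla N\|$. Then
$\|n\|_{2,4\epsilon}\lesssim\nu^{-1/2}E_2^2$.
\end{lemma}

\begin{proof}
Put $G=\|\nh\cD w\|$. Then
$\|w\|_{xz}+\|\nh w\|_x+\|w^2\|_{yz}+\|\nh w^2\|_y\lesssim G$. For $\bar f=0$,
\eqref{prod} gives
\[
\|w\cdot\nabla f\|\lesssim\|w\|_{xz}\|\nh f\|_y+\|w^2\|_{yz}\|\p_yf\|_x
 \lesssim G\|\nabla\nh f\| .
\]
With $f=w$, $\cD w$ and $\nabla w$, this covers $N$ and all terms in which the
derivative falls on the second factor of $w\cdot\nabla w$.

The other terms of $\cD N$ and $\nabla N^2$ are bounded pointwise by a multiple
of $|\nh w||\cD w|+|\nh w^2||\p_yw|$. Their norms are therefore bounded by a
multiple of
\[
\|\nh w\|_x\|\cD w\|_{yz}+\|\nh w^2\|_y\|\p_yw\|_{xz}\lesssim G\|\nabla\nh\cD w\| .
\]
The other terms of $\nabla N$ are bounded pointwise by a multiple of
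$|\nh w||\nabla w|$, and
$\|\nh w\|_x\|\nabla w\|_{yz}\lesssim G\|\nabla^2\nh w\|$. Altogether,
\[
n\lesssim G\big(\|\nabla\nh\cD w\|+\nu^{1/3}\|\nabla^2\nh w\|\big).
\]
We estimate the first factor in $\|\cdot\|_{\infty,2\epsilon}$ and the second in
$\|\cdot\|_{2,2\epsilon}$.
\end{proof}

\subsection{Interaction between zero modes and non-zero modes}
In the next two lemmas $f=f(y,z)$, and $w$ is any field as in Lemma \ref{Z}.

\begin{lemma}\label{flat}
We have
\begin{gather*}
\|\cD B(fe_1,w)\|\lesssim\|f\|_{H^2}\|\p_x\cD w\|,\qquad
\|\nh B(fe_1,w)\|\lesssim\|f\|_{H^2}\|\cD w\|_{H^1},\\
\|\nh B(b,w)\|\lesssim\|b\|_{\cH^1}\|\nabla\nh w\| .
\end{gather*}
\end{lemma}

\begin{proof}
Note that $B(fe_1,w)=f\p_xw+(w^2\p_yf+w^3\p_zf)e_1$. The terms of $\cD B$ are
$f\p_x\cD w$ and entries of $\p_xw^j\nabla f$ with $j\ge2$. They are bounded by
$\|f\|_{L^\infty}\|\p_x\cD w\|$ and $C\|\nabla f\|_y\|\p_xw^j\|_z$. The only
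further entry of $\nh B$ satisfies
\[
\|\p_zB^1\|\lesssim\|f\|_{H^2}\|\p_xw^1\|_{H^1}
 +\sum_{j=2,3}\big(\|\nabla f\|_z\|\p_zw^j\|_y+\|\nabla\p_zf\|\|w^j\|_{yz}\big).
\]
For the last inequality write $\nh B(b,w)=B(b,\nh w)+B(\nh b,w)$. The first term
is covered by \eqref{mult}. The second is bounded by a multiple of
$\|\p_zb\|_y\|\nabla w\|_z+\|\nabla\p_zb\|\|w\|_{yz}$.
\end{proof}

\begin{lemma}\label{curved}
Let $V$ be admissible and $\beta=\|b\|_{\cH^1}+\|\kappa\Delta b^3\|$. Then
\[
|B(fe_1,w)|_V\lesssim\nu^{-1/6}\|f\|_{H^2}Z_V(w),\qquad
|B(b,w)|_V\lesssim\nu^{-1/2}\beta\,Z_V(w).
\]
\end{lemma}

\begin{proof}
In the coordinates $(x,V,z)$, the derivative in $z$ is $\Gamma$. We apply
\eqref{prod} in these coordinates and note that
$[\Gamma,\nabla]=(\nabla\kappa)\p_y$ has bounded coefficients. For $c=c(y,z)$
this gives
\begin{equation}\label{prodV}
\|ch\|\lesssim\|c\|_{H^1}\|(h,\Gamma h)\|,\qquad
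\|c\nabla h\|+\|h\nabla c\|\lesssim\|c\|_{H^1}\|(h,\Gamma h)\|_{H^1}.
\end{equation}

For $F=B(fe_1,w)$ we have
\[
F^2+\kappa F^3=f\p_xW,\qquad\p_x(F^3,F^4)=f\p_x^2(w^3,w^4),\qquad
\dv F=2\p_xw\cdot\nabla f .
\]
By \eqref{prodV}, $|F|_V\lesssim\|f\|_{H^2}\|\p_x\cD_Vw\|$, and \eqref{Z1} gives
the first inequality.

For $F=B(b,w)$ it suffices by \eqref{Z1} to show that
$|F|_V\lesssim\beta\|\cD_Vw\|_{H^1}$. The term $\p_xF=B(b,\p_xw)$ is covered by
\eqref{mult}. The other two terms are
\begin{align*}
F^2+\kappa F^3&=b\cdot(\nabla W-w^3\nabla\kappa)+w\cdot(\nabla b^2+\kappa\nabla b^3),\\
\tfrac12\dv F&=\p_yb^3(\p_zW-w^3\p_z\kappa)+(\p_zb^3-\kappa\p_yb^3)\p_zw^3
 +\p_yb^2\p_yw^2+\p_zb^2\p_yw^3 .
\end{align*}
In each line the first term is covered by \eqref{mult}. The remaining terms
involve only $w^2$ and $w^3$, and their coefficients $\nabla b^2$, $\p_zb^3$,
$\kappa\nabla b^3$ have $H^1$ norm at most $C\beta$. They are covered by
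\eqref{prodV}.
\end{proof}

\section{Estimate of zero modes}\label{s6}

The classical local theory (see \cite{Tem}) gives a unique solution with
\[
U\in C([0,T];H^2)\cap L^2(0,T;H^3),\qquad\p_tU\in L^2(0,T;H^1),
\]
which continues as long as $\|U\|_{H^1}$ stays bounded. In this section and the
next we assume that $E_0+E\le c_1\nu$. Then $K\le c_1\nu$.

Let $f$ solve the heat equation or the Stokes system with viscosity $\nu$, force
$g$ and zero boundary values. Then
\begin{equation}\label{par1}
\|f\|_{L^\infty_\nu H^1}+\|f\|_{L^2_\nu H^2}+\nu^{-1}\|(\p_tf,\nabla p)\|_{L^2_\nu L^2}
 \lesssim\|f(0)\|_{H^1}+\nu^{-1}\|g\|_{L^2_\nu L^2}.
\end{equation}
For the heat equation with $g|_{y=\pm1}=0$ we also have
\begin{equation}\label{par2}
\|f\|_{L^\infty_\nu H^2}+\|f\|_{L^2_\nu H^3}
 \lesssim\|f(0)\|_{H^2}+\nu^{-1}\|g\|_{L^2_\nu H^1}.
\end{equation}
These are the usual estimates in the time variable $\nu t$. The weight
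$\e^{\nu t}$ is allowed because the first eigenvalue is at least $\pi^2/4>1$.
The function $b\cdot\nabla f$ vanishes on the walls, and
$\|b\cdot\nabla f\|_{H^1}\lesssim c_1\nu\|f\|_{H^2}$ by \eqref{mult}. Hence, for
small $c_1$, \eqref{par2} also holds for $(\p_t-\nu\Delta+b\cdot\nabla)f=g$.

\subsection{Estimate of $E_1$}
Let $\zeta(t,y)=\min\{1-|y|,\,\nu^{1/3}\jb\tau^{1/2}\}$.

\begin{proposition}\label{zero}
We have
\[
E_1+\|\zeta\Delta b^3\|_{L^\infty_\nu L^2}+\nu^{-1}\|\p_tb\|_{L^2_\nu\cH^0}
 +\nu^{-1}\|\zeta\nabla\p_tb^3\|_{L^2_\nu L^2}\lesssim K .
\]
\end{proposition}

\begin{proof}
By \eqref{mult}, Lemma \ref{nn} and $\e^{\nu t}\le\e^{\epsilon\tau}$,
\begin{equation}\label{src}
\|b\cdot\nabla b\|_{L^2_\nu H^1}+\|\jb\tau n\|_{L^2_\nu}\lesssim E^2\le\nu K .
\end{equation}
Moreover $\|\bar N^j\|_{\cH^0}\lesssim n$ for $j\ge2$. Apply \eqref{par1} to
\eqref{eqb} and to its $z$ derivative, first for $b^4$ and then for $(b^2,b^3)$.
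This gives
\[
E_1+\nu^{-1}\|(\p_tb,\nabla\bar P)\|_{L^2_\nu\cH^0}\lesssim K .
\]

Next, $(\p_t-\nu\Delta)b^3=g$ with $g=-\p_z\bar P-b\cdot\nabla b^3-\bar N^3$.
The last two displays give $\|\zeta\nabla g\|_{L^2_\nu L^2}\lesssim\nu K$. Test
the equation $(\p_t-\nu\Delta)\Delta b^3=\dv\nabla g$ with $\zeta^2\Delta b^3$,
which vanishes on the walls. Since $|\nabla\zeta|\le1$ and $\p_t\zeta^2\le\nu$,
we obtain
\[
\frac d{dt}\|\zeta\Delta b^3\|^2+\nu\|\zeta\nabla\Delta b^3\|^2
 \le C\nu\|\Delta b^3\|^2+C\nu^{-1}\|\zeta\nabla g\|^2 .
\]
Multiplying by $\e^{2\nu t}$ and integrating gives
$\|\zeta\Delta b^3\|_{L^\infty_\nu L^2}+\|\zeta\nabla\Delta b^3\|_{L^2_\nu L^2}\lesssim K$.
The bound for $\zeta\nabla\p_tb^3$ then follows from the equation.
\end{proof}

\subsection{Estimate of the streak}
Split $\bar u^1=S+R$ according to \eqref{equ1}, with zero boundary values and
\begin{align*}
(\p_t-\nu\Delta+b\cdot\nabla)S&=-b^2,&S(0)&=0,\\
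(\p_t-\nu\Delta+b\cdot\nabla)R&=-\bar N^1,&R(0)&=\bar u^1_{in}.
\end{align*}

\begin{proposition}\label{streak}
For $0\le t\le T$,
\[
\nu^{1/3}\e^{\nu t}\|R\|_{H^2}+\nu\e^{\nu t}\|S\|_{H^2}
 +\|\p_tS\|_{H^2}+\nu\|S\|_{H^4}\lesssim K,\qquad|\p_zS|\lesssim\zeta .
\]
\end{proposition}

\begin{proof}
The first two terms are bounded by \eqref{par2}, \eqref{src} and Proposition
\ref{zero}. Let
\[
M=\sup_{[0,T]}\big(\|S\|_{H^4}+\nu^{-1}\|\p_tS\|_{H^2}\big).
\]
This is finite by linear parabolic regularity, since $b\in C([0,T];H^2)$ and
$\p_tb\in L^2(0,T;H^1_0)$. We have $\|S\|_{H^2}\le M\nu t$, so interpolation
gives $\|\p_zS\|_{L^\infty}\lesssim\|S\|_{H^3}\lesssim M(\nu t)^{1/2}$. Also
$\p_zS$ vanishes on the walls and $\|S\|_{W^{2,\infty}}\lesssim M$. Hence
$|\p_zS|\lesssim M\zeta$.

The function $\p_tS$ has initial value $-b^2(0)$ and solves
\[
(\p_t-\nu\Delta+b\cdot\nabla)\p_tS=g:=-(1+\p_yS)\p_tb^2-\p_zS\,\p_tb^3 .
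\]
By \eqref{b2},
$\|g\|_{H^1}\lesssim(1+M)(\|\p_tb\|_{\cH^0}+\|\zeta\nabla\p_tb^3\|)$. Therefore
\eqref{par2} and Proposition \ref{zero} give $\|\p_tS\|_{H^2}\lesssim(1+M)K$.
Next,
\[
\nu\Delta S=\p_tS+(1+\p_yS)b^2+\p_zS\,b^3 ,
\]
and the last two terms have $H^2$ norm at most
$C(1+M)(\|b\|_{\cH^1}+\|\zeta\Delta b^3\|)$. Elliptic regularity now gives
$\nu M\lesssim(1+M)K$. Since $K\le c_1\nu$, we conclude that $\nu M\lesssim K$
for small $c_1$.
\end{proof}

\section{Estimate of non-zero modes}\label{s7}

\subsection{Freezing the streak at the final time}
Put $S(s)=S(T)$ for $s>T$. For $s\ge0$ let $\sigma=\nu^{1/3}s$ and $V_s=y+S(s)$.
By Proposition \ref{streak}, each $V_s$ is admissible if $c_1$ is small. We
write $\kappa_s$ and $Z_s$ for the corresponding $\kappa$ and $Z_V$.

\begin{proposition}\label{freeze}
The function $\mathcal Z(t)=Z_t(w(t))$ satisfies
$\|\mathcal Z\|_{2,3\epsilon}\lesssim K$.
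\end{proposition}

\begin{proof}
Let $t\le\min\{s,T\}$. Proposition \ref{streak} and interpolation between $H^2$
and $H^4$ give
\begin{equation}\label{slow}
\begin{gathered}
\|y+\bar u^1(t)-V_s\|_{H^2}\lesssim c_1\nu^{2/3}\jb{\sigma-\tau},\qquad
|\kappa_s|\lesssim\jb{\sigma-\tau}\zeta(t),\\
\|V_s-V_t\|_{H^3}\lesssim\nu^{1/3}\jb{\sigma-\tau}.
\end{gathered}
\end{equation}
By \eqref{Z2}, therefore,
\begin{equation}\label{comp}
\jb{\sigma-\tau}^{-1}Z_t\lesssim Z_s\lesssim\jb{\sigma-\tau}Z_t .
\end{equation}

Let $w_L$ solve \eqref{lin} with $V=y$, $F=0$ and $w_L(0)=w(0)$. Since $V_0=y$,
the definitions of the norms and Proposition \ref{couette} give
\begin{equation}\label{wL}
\|Z_0(w_L)\|_{2,4\epsilon}\lesssim\|w_L\|_{Y_{4\epsilon}}\lesssim E_0 .
\end{equation}

Fix $s$. The difference $w-w_L$ has zero initial value and solves \eqref{lin}
with $V=V_s$ and the force
\[
F_s=-B\big((y+\bar u^1-V_s)e_1,w\big)-B(b,w)-N_{\neq}-B(S(s)e_1,w_L).
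\]
We estimate the first two terms by Lemma \ref{curved}, \eqref{slow} and
Proposition \ref{zero}. For the third, $|N_{\neq}|_{V_s}\lesssim\jb\sigma n$,
because $|\kappa_s|\lesssim\nu^{1/3}\jb\sigma$. For the fourth we use Lemma
\ref{curved} with $\|S(s)\|_{H^2}\lesssim\nu^{2/3}\sigma$ and
$Z_s\lesssim\jb\sigma Z_0$. The result is
\[
\nu^{-1/2}|F_s|_{V_s}\lesssim c_1\jb{\sigma-\tau}Z_s(w)
 +\jb\sigma^2\big(\nu^{-1/2}n+Z_0(w_L)\big).
\]
Apply Proposition \ref{frozen} on $[0,\min\{s,T\}]$ with $a=4\epsilon$. By Lemma
\ref{nn} and \eqref{wL},
\[
\int_0^{\min\{s,T\}}\e^{8\epsilon\tau}Z_s(w(t))^2\,dt
 \lesssim\jb\sigma^4K^2
 +c_1^2\int_0^{\min\{s,T\}}\e^{8\epsilon\tau}\jb{\sigma-\tau}^2Z_s(w(t))^2\,dt .
\]

Multiply by $\e^{-2\epsilon\sigma}$, integrate over $\sigma\in(0,\infty)$, and
exchange the order of integration. By \eqref{comp}, for $j=0$ and $j=2$ the
inner integral
\[
\int_\tau^\infty\e^{-2\epsilon\sigma}\jb{\sigma-\tau}^jZ_s(w(t))^2\,d\sigma
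\]
is bounded above and below by constant multiples of
$\e^{-2\epsilon\tau}\mathcal Z(t)^2$. Hence
\[
\|\mathcal Z\|_{2,3\epsilon}^2\lesssim K^2+c_1^2\|\mathcal Z\|_{2,3\epsilon}^2 .
\]
The left side is finite because $w\in L^2(0,T;H^3)$. For small $c_1$ the last
term is absorbed.
\end{proof}

\subsection{Estimate of $E_2$}

\begin{proposition}\label{nonzero}
Let $F$ be given by \eqref{force} with $V=y$. Then
\[
E_2+\nu^{-1/2}\|\cD F\|_{2,2\epsilon}\lesssim K .
\]
\end{proposition}

\begin{proof}
We estimate the quantity $\mathcal R$ of Proposition \ref{couette} with
$a=2\epsilon$. By Lemmas \ref{nn} and \ref{flat}, the terms $N_{\neq}$ and
$B(b,w)$ contribute at most $C\nu^{-1}E^2$.

Proposition \ref{streak} gives $\|\bar u^1\|_{H^2}\lesssim\nu^{2/3}\jb\tau$. By
Lemma \ref{flat}, the term $B(\bar u^1e_1,w)$ therefore contributes at most
$C\|\jb\tau\Phi\|_{2,2\epsilon}$, where
\[
\Phi=\nu^{1/6}\|\p_x\cD w\|+\nu^{1/2}\|\p_x\cD w\|_{H^1}.
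\]
Integration by parts in $x$ and $z$ gives
$\|\p_x\cD w\|_{H^m}^2\lesssim\|\p_x^2w\|_{H^m}\|\nh\cD w\|_{H^m}$. By
\eqref{Z1},
\[
\Phi^2\lesssim\mathcal Z\,\big(\nu^{1/6}\|\nh\cD w\|+\nu^{1/2}\|\nabla\nh\cD w\|\big).
\]
Since $\jb\tau^2\e^{4\epsilon\tau}\lesssim\e^{3\epsilon\tau}\e^{2\epsilon\tau}$,
Proposition \ref{freeze} yields $\|\jb\tau\Phi\|_{2,2\epsilon}^2\lesssim KE_2$.
Thus $E_2\lesssim\mathcal R\lesssim K+(KE_2)^{1/2}$, and so
$E_2+\mathcal R\lesssim K$.
\end{proof}

\section{Proof of the main result}

\subsection{Global existence}
Propositions \ref{zero} and \ref{nonzero} prove \eqref{boot}. After decreasing
$c_1$, we find a constant $C_*$ such that $E_0+E\le c_1\nu$ implies
$E\le C_*E_0$. The energy $E$ is continuous in $T$. At $T=0$ it is at most
$C_*E_0$, if $C_*$ is taken large enough. Choose $c_0$ so that
$2c_0(1+C_*)<c_1$. Since $E_0\le2c_0\nu$, continuity gives $E\le C_*E_0$ on the
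whole interval of existence. Together with Proposition \ref{streak}, this bounds
$\|U\|_{H^1}$. The solution is therefore global, and
\begin{equation}\label{final}
E+K\lesssim E_0\qquad\text{for all }T>0 .
\end{equation}

\subsection{Large-time dynamics}
Estimate \eqref{d1} follows from Proposition \ref{streak}, which also gives
$\|S(t)\|_{H^2}\lesssim Kt$. Estimates \eqref{d2} and \eqref{d3} follow from
\eqref{final}, \eqref{mult} and \eqref{b2}. The Sobolev norms in \eqref{d4} and
the first two terms of \eqref{d5} are controlled by $E_2$.

To estimate $\theta_{\neq}-\theta_L=\nu(w^4-w_L^4)$, fix a frequency $k$. Put
$f=\nh(w^4-w^4_L)$ and $g=\nh F^4$, with $F$ as in Proposition \ref{nonzero}.
Then $L_yf=g$ and $f(0)=0$. With $a=2\epsilon$, Lemma \ref{scalar} gives
$\mu\|f\|_{2,a}+(\mu\nu)^{1/2}\|\nabla f\|_{2,a}\lesssim\|g\|_{2,a}$. Since
$\mu^{3/2}=\nu^{1/2}|k|$, inequality \eqref{H1} yields
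\[
\|\nabla f\|_{\infty,a}^2\lesssim\nu^{1/3}\|\nabla f\|_{2,a}^2
 +|k|\|f\|_{2,a}\|\nabla f\|_{2,a}+\nu^{-1}\|g\|_{2,a}^2\lesssim\nu^{-1}\|g\|_{2,a}^2 .
\]
Summing in $k$ and using Proposition \ref{nonzero}, we bound the third term of
\eqref{d5}.

It remains to estimate the $L^\infty$ norms. Let $\bar f=0$, $f|_{y=\pm1}=0$ and
$s\in\mathbb R$. Each Fourier coefficient satisfies
$\|f_{k,l}\|_{L^\infty}^2\le2\|f_{k,l}\|\|(\p_y+\ii ks)f_{k,l}\|$. Since
$\sum_{k\ne0,\,l}|k|^{-1}\eta^{-2}<\infty$, H\"older's inequality gives,
uniformly in $s$,
\begin{equation}\label{sup}
\|f\|_{L^\infty}^2\lesssim\|\p_x\nh f\|\,\|(\p_y+s\p_x)\nh f\| .
\end{equation}
With $s=0$, this proves the $L^\infty$ bounds in \eqref{d4}. It also bounds
$\|\theta_{\neq}-\theta_L\|_{L^\infty}$ by the right side of \eqref{d5}.

For $\theta_L$ we use the standard vector field $J=\p_y+t\p_x$, which commutes
with $L_y$; compare \cite{WZ2}. Let $f$ be $\theta_L$ or one of its first
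horizontal derivatives. On the walls $f=0$, and the equation gives $\p_y^2f=0$
there. Hence $\p_yJf=t\p_xJf$ on the walls, and the boundary integral of
$Jf\,\p_yJf$ vanishes. The energy identity for $L_yJf=0$ therefore gives
\begin{equation}\label{J}
\|Jf(t)\|\le\|\p_yf(0)\| .
\end{equation}
By \eqref{wL}, $\|\nh^2\theta_L\|\lesssim\nu\e^{-4\epsilon\tau}E_0$. Now
\eqref{sup} with $s=t$ gives
$\|\theta_L\|_{L^\infty}\lesssim\nu\e^{-2\epsilon\tau}E_0$. This completes the
proof of Theorem \ref{main}.

\subsection{Proof of Proposition \ref{sharp}}
Here $\nu E_0=\|\theta_{in}\|_{H^2}$ is a fixed multiple of $\alpha$, and
$\theta_L$ contains only the frequencies $k=\pm1$, $l=0$. The energy identity
and \eqref{J} give $\|\theta_L\|+\|J\theta_L\|\lesssim\alpha$. Hence
$\|\nabla\theta_L\|\lesssim(1+t)\alpha$, and
\[
\|\theta_L(t)\|^2=\|\theta_{in}\|^2-2\nu\int_0^t\|\nabla\theta_L\|^2ds
 \ge\|\theta_{in}\|^2-C\nu(1+t)^3\alpha^2 .
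\]
Take $t=c_2\nu^{-1/3}$ with a small absolute constant $c_2>0$. For small $\nu$
we then have $\|\theta_L(t)\|\ge\frac12\|\theta_{in}\|$. Using the bound for the
third term of \eqref{d5}, we conclude that
\[
\|\p_x\p_y\theta_{\neq}(t)\|\ge\|\p_y\theta_L(t)\|-C\alpha
 \ge t\|\theta_L(t)\|-C\alpha\gtrsim\nu^{-1/3}\alpha .
\]
This proves the proposition.

\end{document}
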